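\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\pa}{\partial}
\newcommand{\ld}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{eg}{Example}
\newtheorem{rmk}{Remark}

\begin{document}

\title{Classification of the Nonsingular Dressing Solutions\\ of the Extended KP Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the extended KP hierarchy the time $t_k$ is replaced by a time $\tau_k$ carrying self-consistent sources. For every $k$ we determine which of its real Wronskian solutions with data of exponential type are nonsingular. Complex, multiple and continuous spectra are allowed. For $k\ne2$ the nonsingular solutions are exactly those given by totally nonnegative vector measures. For $k=2$ there are exactly two more families, in which a quadratic lump is coupled to the solitons under a sharp inequality on the wave numbers. For the first type of KP equation with sources we also classify the bounded dressing operators at a single instant, and we give a regularity criterion for the extended mKP hierarchy.
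\end{abstract}

\section{Introduction}

The KP equation with self-consistent sources (KPSCS) goes back to Mel'nikov \cite{Mel}. Both of its types belong to the extended KP hierarchy (exKPH) of Liu, Zeng and Lin \cite{LZL}, where one flow $t_k$ is replaced by a flow $\tau_k$ containing squared eigenfunctions. Liu, Lin, Jin and Zeng \cite{LLJZ} solved this hierarchy by dressing and variation of constants. Their main theorem attaches a solution to the Wronskian of the functions $h_i=f_i+\alpha_i(\tau_k)g_i$. Darboux transformations with arbitrary functions of $\tau_k$, including matrix versions, are developed in \cite{XZ,CS,CDM}.

These formulas produce a pole at every zero of the determinant, and they leave open which data give a solution in the whole real space. Without sources the question is settled for line solitons, that is, for finitely many distinct real wave numbers. Nonnegativity of the maximal minors of the coefficient matrix is necessary and sufficient for regularity in all times of the hierarchy \cite{Kod,BPPP}. Kodama and Williams \cite{KW} proved that regularity in $t_1,t_2,t_3$ already forces it. For smooth spectral curves the corresponding result is due to Dubrovin and Natanzon \cite{DN}, and for a Wronskian of order one it is Widder's theorem on positive solutions of the heat equation \cite{Wid,LZ}.

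The exKPH poses a different problem. The flow $t_k$ is missing, and the data depend on $\tau_k$ in an arbitrary way. In particular the limit $t_3\to-\infty$ used in \cite{KW} is unavailable for the first type of KPSCS. Moreover, the functions $f_i,g_i$ need not be finite sums of real exponentials.

In this paper we solve the problem for all real data of exponential type and for every $k$ (Theorem \ref{thm:main}). It turns out that the loss of a flow matters for exactly one value of $k$. If $k\ne2$, nonsingularity forces real spectrum and total nonnegativity, up to a trivial factor. If $k=2$, which is the case of the second type of KPSCS, total nonnegativity is not necessary, and we find all the additional solutions. The proof for $k\ge3$ passes through an analogue of Widder's theorem for Wronskians of any order (Theorem \ref{thm:instant}).

Section 2 recalls the hierarchy and its dressing. Section 3 states the classification and proves it for $k\le2$. Section 4 treats a single instant and completes the proof for $k\ge3$. Section 5 concerns the extended mKP hierarchy, Section 6 contains examples, and Section 7 concludes.

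\section{The extended KP hierarchy and its dressing}

Let $\pa=\pa_x$, $L=\pa+u\pa^{-1}+\cdots$, $B_n=L^n_{\ge0}$ and $\tau=\tau_k$. The exKPH reads
\begin{equation}\label{exKP}
\begin{gathered}
L_{\tau}=\Big[B_k+\sum_iq_i\pa^{-1}r_i,\,L\Big],\qquad L_{t_n}=[B_n,L],\\
q_{i,t_n}=B_n(q_i),\qquad r_{i,t_n}=-B_n^*(r_i)\qquad(n\ne k).
\end{gathered}
\end{equation}
The pairs $(n,k)=(2,3)$ and $(3,2)$ give the first and the second type of KPSCS.

Let $h_1,\dots,h_M$ satisfy $\pa_{t_n}h_i=\pa^nh_i$ for $n\ne k$ and depend smoothly on $\tau$. Where their Wronskian $\Wr$ is nonzero, let $W=\pa^M+w_1\pa^{M-1}+\dots+w_M$ be the operator that annihilates them. We use the construction of \cite{LLJZ} in the following form.

\begin{prop}\label{prop:dress}
The exKPH is solved by $L=W\pa W^{-1}$ and
\[
q_i=-W(\pa_\tau h_i-\pa^kh_i),\qquad
r_i=(-1)^{M-i}\frac{\Wr(h_1,\dots,\hat h_i,\dots,h_M)}{\Wr(h_1,\dots,h_M)} .
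\]
\end{prop}

\begin{proof}
The argument is that of \cite{LLJZ}. By Lemma 4 there, $\pa^{-1}r_jW$ is a differential operator sending $h_i$ to $\delta_{ij}$. Differentiating $W(h_i)=0$ shows that the differential operator $W_\tau+L^k_{<0}W-\sum_jq_j\pa^{-1}r_jW$ annihilates every $h_i$. Its order is less than $M$, so it vanishes, which gives the $\tau$-flow. The $t_n$-equations are proved as in \cite{LLJZ}, because $\pa_\tau h_i-\pa^kh_i$ satisfies the same linear equations as $h_i$.
\end{proof}

The solutions of \cite{LLJZ} are those with $\pa_\tau h_i-\pa^kh_i=\dot\alpha_ig_i$. Since $u=\pa^2\ln\Wr$, nonsingularity is a condition at each fixed $\tau$. From now on $\tau$ is fixed and suppressed.

\paragraph{Data of exponential type.}
Let $\E$ be the space of real linear functionals $h$ on $\R[z]$ whose moments $m_n(h)=\la h,z^n\ra$ grow at most geometrically. They act on entire functions, and we identify $h$ with the function
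\[
h(t)=\la h,e^{\xi}\ra,\qquad \xi=xz+\sum_{n\ge2,\ n\ne k}t_nz^n ,
\]
where finitely many $t_n$ are nonzero. Then $m_n(h)=\pa^nh(0)$. Thus $\E$ contains all real exponential polynomials and all real superpositions of exponentials over compact sets of complex wave numbers.

We write $\delta_a$ for evaluation at $a$, and define products by $\la Fh,\phi\ra=\la h,F\phi\ra$. Multiplication by $z$ is $\pa$. Convergence in $\E$ means convergence of each moment. Under a uniform geometric bound it implies locally uniform convergence of the functions and of their derivatives.

For a space $V\subset\E$ with basis $h_1,\dots,h_M$ put
\[
\Theta_V(F)=\det\big[\la h_i,z^{j-1}F\ra\big]_{i,j=1}^M,\qquad\text{so that}\quad \Wr=\Theta_V(e^\xi).
\]
Let $G_k$ be the space of real polynomials without a $z^k$ term. We call $V$ \emph{$k$-nonsingular} if $\Theta_V(e^g)\ne0$ for all $g\in G_k$. This says that $u,q_i,r_i$ are smooth for all real values of the times in \eqref{exKP}, since a zero of $\Wr$ is a double pole of $u$. For $k=0$ no flow is missing. The same holds for $k=1$, because $x$ is always present, so we regard that case as $k=0$.

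\paragraph{Measures.}
For $\ld=(\ld_1,\dots,\ld_n)$ let $\Delta(\ld)=\prod_{i<j}(\ld_j-\ld_i)$ and $\Pi_\ld(z)=\prod_j(z-\ld_j)$. Let $\mu_1,\dots,\mu_n$ be real measures with compact support in $\R$. Write $(\mu_1,\dots,\mu_n)^T=v\,\sigma$ with $\sigma=\sum|\mu_i|$, and set
\[
d\nu(\ld)=\frac1{n!}\,\Delta(\ld)\det[v(\ld_1),\dots,v(\ld_n)]\,d\sigma(\ld_1)\cdots d\sigma(\ld_n).
\]
We call $(\mu_i)$ \emph{totally nonnegative} if $\nu\ge0$. For finitely many atoms this means that the matrix of weights has nonnegative maximal minors.

If $V$ has a basis consisting of $\mu_1,\dots,\mu_n$ followed by a basis of a space $V''$, we have the Heine--Andr\'eief type formula
\begin{equation}\label{heine}
\Theta_V(F)=\int\Theta_{V''}(F\Pi_\ld)\prod_jF(\ld_j)\,d\nu(\ld).
\end{equation}
For point masses it follows by replacing the monomials with $1,\dots,z^{n-1},\Pi_\ld,z\Pi_\ld,\dots$, which makes the matrix block triangular. The general case follows by multilinearity.

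\paragraph{Trivial factors.}
Suppose that $V\otimes\mathbb C$ contains $\delta_a$, and let $p$ be the minimal real polynomial of $a$. Then $W_V=W_{pV}\,p(\pa)$. By the point mass case of \eqref{heine}, the two Wronskians differ by a nowhere vanishing exponential factor. Hence $L$ and nonsingularity are unchanged when $V$ is replaced by $pV$. Repeating this step, we reach a space whose complexification contains no $\delta_a$. We call such a space \emph{reduced}, and refer to it as the reduced part of $V$.

\section{Classification of the nonsingular solutions}

For a tuple $\ld$, let $s(\ld)$ and $N(\ld)$ be the sums of $\ld_j^{-1}$ and of $\ld_j^{-2}$ over its nonzero entries. Put $H=(x+x_0)^2+2y_0$ with real $x_0,y_0$. Consider three kinds of bases, in each of which the measures $(\mu_i)$ are totally nonnegative.
\begin{itemize}
\item[(A)] $h_i=\int e^\xi d\mu_i$ for $i=1,\dots,M$.
\item[(B)] $h_i=\int_{z\ne0}e^\xi d\mu_i+\mu_i(\{0\})H$ for $i=1,\dots,M$, where
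\[N(\ld)\le2y_0\quad\text{for $\nu$-almost all $\ld$ with a zero entry.}\]
\item[(C)] $h_i=\int e^\xi d\mu_i$ for $i\le M-2$, $h_{M-1}=x+x_0$ and $h_M=H$, where
\[N(\ld)\ge2y_0\quad\text{for $\nu$-almost all $\ld$ without a zero entry.}\]
\end{itemize}
In (C) with $M=2$ the tuple is empty, $\nu=1$ and $N=0$. In a solution of \eqref{exKP}, the $\mu_i$, $x_0$ and $y_0$ depend on $\tau$.

\begin{thm}\label{thm:main}
Let $V\subset\E$ be reduced, of dimension $M\ge1$.
\begin{enumerate}
\item If $k\ne2$, then $V$ is $k$-nonsingular if and only if it has a basis of kind (A).
\item $V$ is $2$-nonsingular if and only if it has a basis of kind (A), (B) or (C), and is neither $\operatorname{span}\{(x+x_0)^2\}$ nor $\operatorname{span}\{x+x_0,(x+x_0)^2\}$.
\end{enumerate}
\end{thm}

The necessity rests on five lemmas. In all of them $V$ is $k$-nonsingular, $k\neq1$, and the basis is oriented so that $\Theta_V(e^g)>0$ on $G_k$. Only Lemma \ref{lm:key} assumes that $V$ is reduced.

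\begin{lemm}\label{lm:est}
Let $d=M+k$. There are constants $C,B$ such that
\begin{equation}\label{est}
|m_n(h)|\le CB^n\max_{j<d}|m_j(h)|\qquad(n\ge0,\ h\in e^gV,\ g\in G_k).
\end{equation}
\end{lemm}

\begin{proof}
Choose $R\ge1$ larger than the growth rate of the moments in $V$. Multiplication by $e^g$ does not increase this rate. Fix $0\ne h\in e^gV$. Let $\mathcal C$ be the convex set of polynomials $F=1+\phi$ with $\phi\in z^{k+1}\R[z]$ and $|\phi|<1$ on $|z|\le R$. Put $J(F)=(m_j(Fh))_{j<M}$.

Suppose that $0$ is an interior point of $J(\mathcal C)$. Then $J$ maps some simplex in $\mathcal C$ affinely onto a simplex with $0$ in its interior. The Taylor polynomials $g_F$ of $\ln F$ of a fixed high degree lie in $G_k$ and depend continuously on $F$. Also $e^{g_F}$ is uniformly close to $F$ on the disc, for all $F$ in the simplex. By Brouwer's theorem $J(e^{g_F})=0$ for some $F$. This gives $\Theta_V(e^{g+g_F})=0$, a contradiction.

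Hence $J(\mathcal C)$ lies in a closed half-space bounded by a hyperplane through $0$. So there is a polynomial $q$ of degree less than $M$, with largest coefficient of modulus $1$, such that $\la qh,F\ra\ge0$ on $\mathcal C$. Taking $F=1\pm\theta(z/R)^n$ and $\theta\uparrow1$ gives $|m_n(qh)|\le R^nm_0(qh)$ for $n>k$. With $\|h\|=\max_{j<d}|m_j(h)|$ we obtain $|m_n(qh)|\le MR^n\|h\|$ for all $n$.

Let $\hat h=\sum m_n(h)z^{-n-1}$. Then $q\hat h-\widehat{qh}$ is a polynomial of degree less than $M$ with coefficients $O(\|h\|)$. One of the $M$ circles $|z|=2R+2j$, $0\le j<M$, has distance at least $1$ from all zeros of $q$. On it $|q|$ is bounded below in terms of $M$ and $R$, so $|\hat h|\le C\|h\|$ there. Cauchy's formula gives \eqref{est}.
\end{proof}

The extremal argument in the next proof is modelled on the Chebyshev--Markov representations of moment points \cite{KS}.

\begin{lemm}\label{lm:def}
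There is a real polynomial $q\ne0$ such that $qh$ is a compactly supported measure on $\R$ for every $h\in V$.
\end{lemm}

\begin{proof}
Let $S$ be the closure of $\bigcup_{g\in G_k}e^gV$. It satisfies \eqref{est} and is invariant under $e^g$ for $g\in G_k$. Call $h$ \emph{finite} if $Ah=0$ for some polynomial $A\ne0$.

We claim that finite elements are dense in $S$. Given $h\in S$ and $n\ge d$, the elements of $S$ sharing the moments $m_0,\dots,m_{n-1}$ with $h$ form a compact set. Let $h'$ maximize $m_n$ on it. Suppose that $g\mapsto(m_j(gh'))_{j\le n}$ mapped $G_k$ onto $\R^{n+1}$. By the inverse function theorem, some $e^gh'$ would have the same first $n$ moments and a larger $m_n$. So the map is not onto, and $\la h',Ag\ra=0$ for some $A\ne0$ and all $g\in G_k$. Then $z^{k+1}Ah'=0$. Letting $n\to\infty$ proves the claim.

Let $\mathcal P$ be the convex set of polynomials $F\in1+z^{k+1}\R[z]$ that are positive on $\R$. We show that $FS\subset S$ for $F\in\mathcal P$. By density it suffices to take $h\in S$ with $Ah=0$. For small $\epsilon>0$ the polynomial $F_\epsilon=F+\epsilon z^{2k+2}$ is coprime to $A$. Hermite interpolation of its logarithm gives $g\in z^{k+1}\R[z]$ with $e^g\equiv F_\epsilon$ modulo $A$. Thus $F_\epsilon h=e^gh\in S$, and we let $\epsilon\to0$.

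Now take $h\in V$. If $Fh=0$ for some $F\in\mathcal P$, then $Fh$ is the zero measure. Otherwise \eqref{est} shows that the convex set $\{(m_j(Fh))_{j<d}:F\in\mathcal P\}$ does not contain $0$. So there is a polynomial $q_1\ne0$ with $\la q_1h,F\ra\ge0$ on $\mathcal P$. Take $F=1+cz^{2k+2}F_1$ with $F_1\ge0$ on $\R$, and let $c\to\infty$. This shows that $z^{2k+2}q_1h$ is nonnegative on nonnegative polynomials. By Hamburger's theorem it is a measure, and the growth of its moments makes the support compact. Finally, multiply the polynomials obtained for a basis of $V$.
\end{proof}

Fix such a $q$, of positive degree. Fix also an interval $I=[-R,R]$ containing the real zeros of $q$ and the supports of these measures.

\begin{lemm}\label{lm:pos}
If $F=e^{xz}+z^{k+1}\phi$ with $x\in\R$ and $\phi\in\R[z]$, and $F>0$ on $I$, then $\Theta_V(F)\ge0$.
\end{lemm}

\begin{proof}
After adding $\epsilon z^{2k+2}$ we may assume that $F$ is nonzero at the zeros of $Q=z^{k+1}q$. Let the real polynomial $g_0$ interpolate $\ln F$ modulo $Q$, with the real branch at real points. Choose real polynomials $\gamma_n$ tending to $(\ln F-g_0)/Q$ uniformly on $I$. Then $g_n=g_0+Q\gamma_n$ lies in $G_k$. The functions $(e^{g_n}-F)/q$ are entire and tend to $0$ uniformly on $I$. By Lemma \ref{lm:def}, $\Theta_V(e^{g_n})\to\Theta_V(F)$.
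\end{proof}

\begin{lemm}[Key lemma]\label{lm:key}
If $V$ is reduced, every $h\in V$ is the sum of a measure on $I$ and a combination of derivatives at $z=0$ of order at most $k$.
\end{lemm}

\begin{proof}
By the Hahn--Banach and Riesz theorems, it suffices to prove $|\la h,\phi\ra|\le C\max_I|\phi|$ for $\phi\in z^{k+1}\R[z]$. Suppose this fails. Then there are $\phi_n\in z^{k+1}\R[z]$ with
\[
\max_I|\phi_n|\to0,\qquad \max_{i,\ j<\deg q}|m_j(\phi_nh_i)|=1 .
\]
The measures $\phi_nqh_i$ tend to zero. So along a subsequence $\phi_nh\to T(h)$, where $T$ is linear, $T\ne0$ and $qT=0$. For every real polynomial $\psi$, Lemma \ref{lm:pos} applies to $e^{xz}+\psi\phi_n$ when $n$ is large. Hence
\begin{equation}\label{pert}
\det\big[\la e^{xz}h_i+\psi T(h_i),z^{j-1}\ra\big]\ge0 .
\end{equation}

Choose $\psi$ so that $\psi T$ is nonzero and is annihilated by an irreducible real polynomial, with a zero $a$. Then $\psi T(h)$ equals $c(h)\delta_a$ if $a$ is real, and $c(h)\delta_a+\overline{c(h)}\delta_{\bar a}$ otherwise. Here $c\ne0$ is a linear form on $V$. A further polynomial factor multiplies $c$ by any real number $\zeta$ in the first case, and by any complex $\zeta$ in the second.

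Let $\mathcal B$ be the matrix of $\Theta_V(e^{xz})$, and put
\[
K(l)=(1,l,\dots,l^{M-1})\,\mathcal B^{-1}\,(c(h_1),\dots,c(h_M))^T .
\]
The determinant \eqref{pert}, divided by $\det\mathcal B$, is
\[
1+\zeta K(a)\qquad\text{or}\qquad|1+\zeta K(a)|^2-|\zeta|^2|K(\bar a)|^2
\]
in the two cases. It is nonnegative for all $\zeta$, so in both cases $K(\bar a)=0$ for all $x$.

Choose a basis of $V\otimes\mathbb C$ with $c(h_1)=1$ and $c(h_i)=0$ for $i\ge2$. By Cramer's rule, $K(\bar a)\det\mathcal B$ is then, up to sign, the Wronskian of the functions $(\pa-\bar a)h_i$, $i\ge2$. For $M=1$ this Wronskian is $1$, a contradiction. For $M\ge2$ these analytic functions of $x$ must be linearly dependent. Then $\delta_{\bar a}\in V\otimes\mathbb C$, so $V$ is not reduced.
\end{proof}

When the conclusion of Lemma \ref{lm:key} holds, write
\[
\big(\la h_1,\phi\ra,\dots,\la h_M,\phi\ra\big)^T=\int\phi\,v\,d\sigma+\ell(\phi),\qquad\sigma(\{0\})=0 ,
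\]
where $\ell(\phi)\in\R^M$ depends only on the $k$-jet of $\phi$ at $0$. Let $\Lambda\subset I\setminus\{0\}$ be the set of $\sigma$-Lebesgue points of $v$ at which $v\ne0$. It has full measure.

\begin{lemm}\label{lm:loc}
For distinct $\ld_1,\dots,\ld_n\in\Lambda$, $0\le n\le M$, and $F=e^{xz}\Pi_\ld$,
\begin{equation}\label{loc}
\Delta(\ld)\det\big[v(\ld_1),\dots,v(\ld_n),\ell(F),\ell(zF),\dots,\ell(z^{M-n-1}F)\big]\ge0 .
\end{equation}
\end{lemm}

\begin{proof}
Any bounded Borel function $f\ge0$ on $I$ is an $L^1(\sigma)$-limit of functions allowed in Lemma \ref{lm:pos}. To see this, first approximate $f$ by a positive continuous function equal to $e^{xz}$ near $0$, and then use the Weierstrass theorem. Thus the matrix with columns $\int z^jfv\,d\sigma+\ell(z^je^{xz})$, $0\le j<M$, has nonnegative determinant.

Take $f=\sum c_l1_{E_l}/\sigma(E_l)$ with $c_l>0$, and shrink the intervals $E_l$ to $\ld_l$. The limiting determinant is nonnegative and has degree at most one in each $c_l$. So its coefficient of $c_1\cdots c_n$ is nonnegative. The change of monomials used for \eqref{heine} identifies this coefficient with the left side of \eqref{loc}.
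\end{proof}

\begin{rmk}\label{rmk:meas}
If $V$ consists of measures, then $\ell(\phi)=e\phi(0)$ for a vector $e$, and \eqref{loc} with $n=M$ and $n=M-1$ says that $\nu\ge0$. Conversely, linearly independent measures have $\nu\ne0$, so $\nu\ge0$ gives $\Wr>0$ by \eqref{heine}. Hence for every $k$, a space of measures is $k$-nonsingular if and only if $\nu$ has one sign.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:main} for $k\le2$]
Kind (A) is nonsingular for every $k$ by Remark \ref{rmk:meas}. For $k=0$, Lemma \ref{lm:key} says that $V$ consists of measures, and the same remark gives necessity. From now on $k=2$.

\emph{Step 1: the Wronskians of (B) and (C).} The functionals $x+x_0$ and $H$ send $\phi$ to the first and second derivatives of $e^{x_0z+y_0z^2}\phi$ at $0$. If $\ld$ has no zero entry, then
\[
e^\xi\Pi_\ld=\Pi_\ld(0)\big(1+Xz+\tfrac12(X^2-N)z^2+\cdots\big),\qquad X=x-s(\ld),\quad N=N(\ld).
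\]
We apply \eqref{heine}, in case (B) after choosing the basis so that only $\mu_M$ has an atom at $0$. This gives
\begin{equation}\label{omega}
\Wr=\int\omega(x,\ld)\,e^{\xi(\ld_1)+\xi(\ld_2)+\cdots}\,d\nu(\ld),
\end{equation}
where the weight $\omega$ is
\[
\begin{array}{c|cc}
&\text{no zero entry}&\text{a zero entry}\\ \hline
\text{(B)}&1&(X+x_0)^2+2y_0-N\\[2pt]
\text{(C)}&\big((X+x_0)^2+N-2y_0\big)\prod\ld_j^2&2\prod_{\ld_j\ne0}\ld_j^2
\end{array}
\]
Formula \eqref{omega} does not use the sign conditions in (B) and (C). Those conditions say exactly that $\omega\nu\ge0$ for all $x$.

\emph{Step 2: sufficiency.} By \eqref{omega}, $\Wr\ge0$. Suppose it vanishes somewhere, so that $\omega=0$ $\nu$-almost everywhere for some $x$. In case (B), $\nu$ is then carried by tuples with a zero entry, and $v(\Lambda)$ spans only a hyperplane. In case (C), no $\mu_i$ has an atom at $0$. In both cases $V=V'\oplus V_0$, where $V_0$ is spanned by $H$, or by $x+x_0$ and $H$, and $V'$ consists of measures on $\R\setminus\{0\}$.

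Let $n=\dim V'$. Every $\ld\in\Lambda^n$ for which the $v(\ld_j)$ are independent lies in the support of the measure $\nu$ of $V'$. So $s(\ld)$ has the same value on all these tuples. Suppose $n\ge1$. A further point of $\Lambda$ could be exchanged for some entry of such a tuple, and this would change $s$. Hence $\Lambda$ has exactly $n$ points and $V'$ is spanned by point masses, although $V$ is reduced. Therefore $n=0$ and $y_0=0$. These are the two excluded spaces, whose Wronskian is $(x+x_0)^2$.

\emph{Step 3: necessity.} By Lemma \ref{lm:key},
\[
\ell(\phi)=a\,\phi(0)+b\,\phi'(0)+\tfrac12c\,\phi''(0),\qquad a,b,c\in\R^M .
\]
Let $U$ be the span of $v(\Lambda)$. A nonzero covector annihilating $U$, $b$ and $c$ would give $\delta_0\in V$. Hence $U+\operatorname{span}\{b,c\}=\R^M$. By \eqref{loc} with $n=M-1$ and $n=M-2$, neither of the following expressions changes sign as $X$ runs over $\R$:
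\begin{gather}
v(\ld_1)\wedge\dots\wedge v(\ld_{M-1})\wedge\big(a+Xb+\tfrac12(X^2-N)c\big),\label{I}\\
v(\ld_1)\wedge\dots\wedge v(\ld_{M-2})\wedge\big(a\wedge b+X\,a\wedge c+\tfrac12(X^2+N)\,b\wedge c\big).\label{II}
\end{gather}
There are three cases.

Suppose $c=0$. If $b\ne0$, complete $b$ to a basis by vectors $v(\ld_j)$. Then \eqref{I} is a nonconstant linear function, which is impossible. So $b=0$, and $V$ is of kind (A) by Remark \ref{rmk:meas}.

Suppose $c\ne0$ and $b\in\R c$. If $a\notin\R c$, complete $a,c$ to a basis by vectors $v(\ld_j)$. Then \eqref{II} is a nonconstant linear function. So $a\in\R c$, and $\ell=\frac12c\,H$ for suitable $x_0,y_0$. This is the form (B).

Suppose $b$ and $c$ are independent. Complete them to a basis by $v(\ld_1),\dots,v(\ld_{M-2})$, and work modulo these $M-2$ vectors. Write $a=\alpha b+\beta c$. By \eqref{II} the quadratic $\frac12(X^2+N)+\alpha X-\beta$ is nonnegative, so
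\begin{equation}\label{disc}
N\ge\alpha^2+2\beta .
\end{equation}
Assume that $v(\ld')=\rho b+\rho'c\ne0$ in the quotient for some $\ld'\in\Lambda$. Adjoin $\ld'$ to the tuple and put $N'=N+\ld'^{-2}$. By \eqref{I}, the function
\[
\rho\big(\beta+\tfrac12(X^2-N')\big)-\rho'(X+\alpha)
\]
does not change sign. This is false if $\rho=0$. If $\rho\ne0$, the function divided by $\rho$ is positive for large $X$. At $X=-\alpha$ it equals $\frac12(\alpha^2+2\beta-N')$, which is negative by \eqref{disc}. So no such $\ld'$ exists, and $\R^M=U\oplus\R b\oplus\R c$.

In a basis adapted to this sum, $h_1,\dots,h_{M-2}$ are measures. The last two elements are $\phi\mapsto\phi'(0)+\alpha\phi(0)$ and $\phi\mapsto\frac12\phi''(0)+\beta\phi(0)$. They span the same plane as $x+x_0$ and $H$, with $x_0=\alpha$ and $2y_0=\alpha^2+2\beta$. This is the form (C).

It remains to obtain the sign conditions. Take $n=M,M-1$ in case (B), and $n=M-2,M-3$ in case (C). Up to positive factors and one overall sign, the left sides of \eqref{loc} are then the densities of $\omega\nu$ on the tuples without and with a zero entry. So $\omega\nu\ge0$ for all $x$, after orienting the basis. By Step 1 this is what (B) and (C) require.
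\end{proof}

\section{Regularity at one instant and the case $k\ge3$}

For the first type of KPSCS, fixing $\tau_3$ leaves only $x$ and $y=t_2$. The next theorem uses only these two variables, and does not assume exponential type.

\begin{thm}\label{thm:instant}
Let $V$ be spanned by real solutions $h_1,\dots,h_M$ of $h_y=h_{xx}$ on $\R^2$ whose Wronskian vanishes nowhere. The coefficients of $W$ are bounded on $\R^2$ if and only if $V\subset\E$ and the reduced part of $V$ is zero or has a basis of kind (A).
\end{thm}

Let $P(z)=z^M+w_1z^{M-1}+\dots+w_M$. The function $\psi(z)=W(e^{zx+z^2y})=P(z)e^{zx+z^2y}$ satisfies
\begin{equation}\label{heat}
\psi_y=\psi_{xx}+2u\psi .
\end{equation}
Let $\V_R$ be the set of spaces $V$ as in the theorem for which all zeros of $P$ lie in $|z|\le R$ at all points of $\R^2$. It is invariant under translations.

\begin{lemm}\label{lm:cpt}
Every $V\in\V_R$ lies in $\E$, and $|m_n(h)|\le CB^n\max_{j<M}|m_j(h)|$ for $h\in V$, with $C,B$ depending only on $M,R$. The set $\V_R$ is compact under convergence of the bases normalized by $m_{j-1}(h_i)=\delta_{ij}$.
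\end{lemm}

\begin{proof}
The vector $\Phi=(h,\dots,\pa^{M-1}h)$ satisfies $|\Phi_x|\le A|\Phi|$ with $A=A(M,R)$. Hence
\[
|\Phi(x+x',y)-\Phi(x,y)|\le(e^{A|x'|}-1)|\Phi(x,y)| .
\]
By Tychonoff's uniqueness theorem, $\Phi(\cdot,y+s)$ is the convolution of $\Phi(\cdot,y)$ with the heat kernel. So $|\Phi(x,y+s)-\Phi(x,y)|\le\frac12|\Phi(x,y)|$ for $0\le s\le s_0(A)$. It follows that
\begin{equation}\label{growth}
|\Phi(p)|\le2e^{A'|p-p'|}|\Phi(p')|\qquad(p,p'\in\R^2).
\end{equation}
The heat kernel formula extends $h(\cdot,0)$ to an entire function. Using it from the time $-1-|\zeta|$ gives $|h(\zeta,0)|\le Ce^{A''|\zeta|}|\Phi(0,0)|$. Cauchy's inequalities yield the moment bound, and it holds at every point. So $h$ is the sum of its Taylor series and lies in $\E$. The bound gives convergent subsequences of normalized bases. Inequality \eqref{growth} passes to the limit and keeps the Wronskian nonzero.
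\end{proof}

The next lemma is the analytic case of Sturm's theorem on zeros of parabolic equations \cite{Ang}.

\begin{lemm}\label{lm:sturm}
Let $\phi\not\equiv0$ be a real analytic solution of \eqref{heat} on $\R^2$, with $u$ analytic. Then $\phi$ changes sign near each of its zeros. If $\phi$ is a $C^1_{\rm loc}$ limit of functions whose zeros in $x$ are all simple, then its own zeros in $x$ are simple.
\end{lemm}

\begin{proof}
Give $x$ weight $1$ and $y$ weight $2$. At a zero, the lowest part of the Taylor series is a multiple of $e^{y\pa^2}x^m$, with $m\ge1$, and $m\ge2$ if the zero is multiple. This polynomial has $m$ simple real zeros for $y<0$, and at most one for $y>0$. The first claim follows.

If $m\ge2$, there is a small rectangle such that $\phi$ has no zeros on the vertical sides, $m$ simple zeros on the bottom, and at most one simple zero on the top. The same holds for functions $C^1$-close to $\phi$. For a function with only simple zeros the two counts would be equal.
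\end{proof}

\begin{lemm}\label{lm:inv}
If $R>0$, $V\in\V_R$ and $g\in\R[z]$, then $e^gV\in\V_R$.
\end{lemm}

\begin{proof}
Note that $\re(c\delta_z)\in V$ if and only if $\re(c\psi(z))\equiv0$. We first prove two facts about any $V\in\V_R$.

(a) \emph{If $|z|>R$, then $V$ contains no nonzero $\re(c\delta_z)$.} Indeed $\psi(z)$ has no zeros, which settles real $z$. For nonreal $z$, $\arg P(z)$ is bounded on $\R^2$, so $\arg\psi(z)$ takes all values.

(b) \emph{If $|z_0|=R$ and $P(z_0)$ vanishes at some point, then $V$ contains a nonzero $\re(c\delta_{z_0})$.} For real $z_0$, the function $\psi(z_0)$ does not change sign, by approximation from $|z|>R$. It vanishes identically by Lemma \ref{lm:sturm}.

For nonreal $z_0$, let $\Omega=\{|z|>R,\ \im z>0\}$. Consider the set of $z\in\Omega$ such that $\im(\psi_x\bar\psi)>0$ on $\R^2$ for all spaces in $\V_R$. This inequality implies that every $\re(c\psi(z))$, $c\neq0$, has only simple zeros, and the latter property is equivalent to $\im(\psi_x\bar\psi)\ne0$. By compactness and translation invariance, the set is open and contains $z=iY$ for large $Y$. By (a) and Lemma \ref{lm:sturm} it is closed in $\Omega$, so it equals $\Omega$.

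Now take $\im z_0>0$. At a zero of $\psi(z_0)$, some $\re(c\psi(z_0))$ with $c\ne0$ has a multiple zero. Letting $z\to z_0$ in $\Omega$, Lemma \ref{lm:sturm} shows that this function vanishes identically. This proves (b).

By compactness there is $\epsilon>0$ such that $\Theta_V(e^{sg})\ne0$ for $|s|\le\epsilon$ and all $V\in\V_R$. Fix such an $s$. Let $\rho$ be the largest modulus of a zero of the polynomial $P$ of $e^{sg}V$ at the origin, as $V$ runs over $\V_R$. Translations commute with $e^{sg}$, so $e^{sg}\V_R\subset\V_\rho$. Suppose $\rho>R$. By (b) for $\V_\rho$, some $e^{sg}V$ contains a nonzero $\re(c\delta_{z_0})$ with $|z_0|=\rho$. Then so does $V$, contradicting (a). Thus $e^{sg}\V_R\subset\V_R$, and we iterate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:instant}]
If $W$ is bounded, then $V\in\V_R$ for some $R>0$. By Lemmas \ref{lm:cpt} and \ref{lm:inv}, $V$ lies in $\E$ and is $0$-nonsingular. The case $k=0$ of Theorem \ref{thm:main} applies to its reduced part. Conversely, for kind (A), formula \eqref{heine} gives
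\begin{equation}\label{symbol}
P(z)=\frac{\int\Pi_\ld(z)\,e^{\sum\xi(\ld_j)}d\nu}{\int e^{\sum\xi(\ld_j)}d\nu}.
\end{equation}
The coefficients are bounded because $\nu\ge0$ has compact support. A constant right factor $p(\pa)$ preserves boundedness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $k\ge3$]
Let $V$ be $k$-nonsingular. By Theorem \ref{thm:instant}, it suffices to show that $W$ is bounded in the $(x,y)$-plane. Suppose that $\kappa=\max_j|w_j|^{1/j}$ is unbounded.

We use the doubling argument of \cite{PQS}. For each $n$ there is a point $p_n$ such that $\kappa_n=\kappa(p_n)\ge n$ and $\kappa\le2\kappa_n$ within distance $n/\kappa_n$ of $p_n$. To find it, start where $\kappa\ge n$, and move to a violating point as long as one exists. Each move doubles $\kappa$ and the total displacement is at most $2$, so the process stops.

Let $V_n$ consist of the functions $h(p_n+(x/\kappa_n,y/\kappa_n^2))$ with $h\in V$. Since $k\ge3$, estimate \eqref{est} holds for all translates of $V$. It gives
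\[
|m_l(h)|\le CB^l\kappa_n^{d-1-l}\max_{j<d}|m_j(h)|\qquad(h\in V_n,\ l\ge d).
\]
Take bases that are orthonormal with respect to the first $d$ moments. A subsequence converges to a basis of an $M$-dimensional space $V_\infty$ of polynomial solutions of the heat equation.

Every $h\in V_\infty$ satisfies $|\pa^Mh|\le\sum_j2^j|\pa^{M-j}h|$ on $\R^2$. By Gronwall's inequality, $h,\dots,\pa^{M-1}h$ have no common zero unless $h=0$. So $V_\infty$ has a nowhere vanishing Wronskian and a bounded dressing operator, with $\kappa(0,0)=1$.

By Theorem \ref{thm:instant}, the reduced part of $V_\infty$ consists of measures. It also consists of polynomials, hence of multiples of $\delta_0$, so it is zero. Therefore $W_\infty=\pa^M$, contradicting $\kappa(0,0)=1$.
\end{proof}

\begin{rmk}
If the $h_i$ are exponential polynomials, an estimate of the form \eqref{est} holds automatically for all translates. The last proof then needs only $\Wr\ne0$ in the $(x,y)$-plane. So for such data, with complex and multiple wave numbers allowed, the first type of KPSCS is nonsingular at a given instant exactly when the reduced part of $V$ is zero or of kind (A).
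\end{rmk}

\begin{rmk}
In Theorem \ref{thm:instant}, boundedness of $W$ cannot be replaced by boundedness of $u$. The operator $(x+2y\pa)^2+\pa^2$ commutes with $\pa_y-\pa^2$ and has leading coefficient $1+4y^2$. Its kernel gives a nowhere vanishing Wronskian with $u=-4y/(1+4y^2)$. For kind (A), by contrast, $u$ is the variance of $\sum\ld_j$ under the probability measure in \eqref{symbol}, so $u\ge0$.
\end{rmk}

\section{The extended mKP hierarchy}

By Theorem 2 of \cite{LLJZ}, the gauge transformation $\tilde L=f^{-1}Lf$ with
\[
f=W(1)=(-1)^M\frac{\Wr(h_1',\dots,h_M')}{\Wr(h_1,\dots,h_M)}
\]
gives a solution of the extended mKP hierarchy, with field $v_0=\pa\ln f$. We call it nonsingular if neither Wronskian vanishes. A trivial factor $p(\pa)$ only multiplies $f$ by $p(0)$, which must be nonzero. So we may take $V$ reduced.

\begin{thm}
Let $V\subset\E$ be reduced, with $M\ge1$ and $k\ne2$. The solution of the extended mKP hierarchy is nonsingular if and only if $V$ has a basis of kind (A) and the product $\ld_1\cdots\ld_M$ does not change sign on the support of $\nu$. The same holds for $k=2$ if $V$ consists of measures.
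\end{thm}

\begin{proof}
The first Wronskian is handled by Theorem \ref{thm:main} and Remark \ref{rmk:meas}. The $h_i'$ are the measures $z\mu_i$, which are independent because $\delta_0\notin V$. Their associated measure is $\ld_1\cdots\ld_M\,\nu$. Apply Remark \ref{rmk:meas} to them.
\end{proof}

For finitely many solitons without sources, the sufficiency of such a sign condition appears in \cite{mKP}.

\section{Examples}

\begin{eg}[One source and any order]
Let $\sigma$ be a positive measure with compact infinite support, and let $\varphi$ be continuous and strictly increasing. Put $\mu_i=\varphi^{i-1}e^{\tau(\varphi+z^k)}\sigma$. The density of $\nu$ is a positive multiple of $\Delta(\ld)\Delta(\varphi(\ld_1),\dots,\varphi(\ld_M))$, so the basis is of kind (A). Since $\pa_\tau h_i-\pa^kh_i=h_{i+1}$, only $q_M$ can be nonzero in Proposition \ref{prop:dress}. Thus a single source supports nonsingular solutions of every order $M$, with continuous spectrum allowed.
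\end{eg}

\begin{eg}[A lump of the second type of KPSCS]
Let $k=2$, $y=\tau_2$ and $h=x^2+y^2+1$. This is $f+\alpha g$ with $f=x^2+2y$, $g=1$ and $\alpha=(y-1)^2$. It is of kind (B), and
\[
u=\frac{2(1+y^2-x^2)}{(1+x^2+y^2)^2},\qquad q=\frac{4x(y-1)}{1+x^2+y^2},\qquad r=\frac1{1+x^2+y^2}.
\]
The field $u$ decays in every direction and takes negative values, so it cannot come from kind (A).
\end{eg}

\begin{eg}[A lump coupled to a soliton]
Let $k=2$, $0<\ld_1<\ld_2$, $\xi_j=\xi(\ld_j)+\ld_j^2y$ and $g=e^{\xi_1}+\alpha(y)e^{\xi_2}$ with $\alpha>0$. Put $\alpha_1=1$ and $\alpha_2=\alpha$. For any function $c(y)$,
\begin{align*}
\Wr(x^2+c,\,g)&=\sum_j\alpha_j\ld_j\big[(x-\ld_j^{-1})^2+c-\ld_j^{-2}\big]e^{\xi_j},\\
\Wr(g,\,x,\,x^2+c)&=\sum_j\alpha_j\ld_j^2\big[(x-\ld_j^{-1})^2-c+\ld_j^{-2}\big]e^{\xi_j}.
\end{align*}
By Theorem \ref{thm:main}, the first solution is nonsingular exactly when $c(y)\ge\ld_1^{-2}$ for all $y$. The second is nonsingular exactly when $c(y)\le\ld_2^{-2}$ for all $y$. Without the soliton the conditions are $c>0$ and $c<0$. So the soliton shrinks the admissible range for (B) and enlarges it for (C).
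\end{eg}

\section{Conclusion}

We have determined all real nonsingular Wronskian solutions of the exKPH with data of exponential type. This includes every such solution obtained by the variation of constants of \cite{LLJZ}. Total nonnegativity is the exact criterion unless $k=2$, where the families (B) and (C) must be added.

Two limits of these results should be noted. First, Theorem \ref{thm:main} concerns the whole hierarchy. The second type of KPSCS taken alone has more nonsingular solutions, such as the one given by $h=2+\cos(x-t_3)$, which becomes singular under the $t_4$-flow. Second, for the first type taken alone we assumed either a bounded dressing operator or exponential polynomial data. We do not know whether exponential type and a nowhere vanishing Wronskian in the $(x,y)$-plane always imply boundedness.

\end{document}
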